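\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\divi}{\mathrm{div}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\bh}{\mathbf{h}}

\title{The motion group of an unknotted surface in the 4-sphere need not be finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The motion group of a submanifold is the fundamental group of the space of its isotopic copies. For a knot in $S^3$ it is finitely generated. We exhibit an unknotted surface in $S^4$, with knot group $\Z/2$, whose motion group is not finitely generated. The infinite generation that we detect disappears in the topological category. We also prove that a smooth plane curve of any even degree at least six acquires an infinitely generated motion group when one trivial handle is attached. After attaching $k$ handles, the space of surfaces has no CW model with finite $k$-skeleton. The proofs use families Seiberg--Witten theory on double branched covers.
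\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

This paper studies a finiteness problem for spaces of surfaces in $4$-manifolds. For a closed connected smooth surface $\Sigma$ in a closed $4$-manifold $X$, let $\Sub(\Sigma)$ be the space of smooth submanifolds of $X$ isotopic to $\Sigma$, with the $C^\infty$-topology. The \emph{motion group} of $\Sigma$ is
\[
\Mot(X,\Sigma)=\pi_1(\Sub(\Sigma),\Sigma).
\]
The motion group of a knot in $S^3$ is finitely generated, by the finiteness of mapping class groups of Haken manifolds (see \cite{HM}). Budney and Gabai \cite{BG1} showed that finite generation fails for the unknotted $2$-sphere in $S^4$. Their invariants rely on the knot group $\pi_1(S^4\setminus\Sigma)$ being infinite, and the phenomenon persists topologically \cite{BG2}.

This leaves two questions. Is the motion group of a surface in $S^4$ or $\CP^2$ finitely generated when the knot group is finite? Can infinite generation in $S^4$ be a purely smooth phenomenon? To our knowledge both were open, and we answer both.

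A non-orientable surface in $S^4$ is \emph{unknotted} if it is a connected sum of standard projective planes. Its knot group is then $\Z/2$.

\begin{thm}\label{thm:A}
Let $U\subset S^4$ be the unknotted surface of non-orientable genus $12$ and normal Euler number $\pm16$. Then $\Mot(S^4,U)$ is not finitely generated.
\end{thm}

Let $\Mot^{\mathrm{top}}(S^4,U)$ be the group of homotopy classes of paths of homeomorphisms of $S^4$ that start at the identity and end at a homeomorphism preserving $U$. Isotopy extension gives a homomorphism $\Mot\to\Mot^{\mathrm{top}}$. Theorem~\ref{thm:A} follows from a more precise statement, in which $(\Z/2)^\infty$ is a countably infinite direct sum.

\begin{thm}\label{thm:B}
There is a homomorphism $\Mot(S^4,U)_{\ab}\to(\Z/2)^\infty$ whose restriction to
\[
\ker\bigl(\Mot(S^4,U)_{\ab}\to\Mot^{\mathrm{top}}(S^4,U)_{\ab}\bigr)
\]
is surjective.
\end{thm}

Orientable examples are plentiful. Write $\Sigma\#kT^2$ for the connected sum of $\Sigma$ with $k$ unknotted tori. This operation changes neither $X$ nor the knot group.

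\begin{thm}\label{thm:C}
Let $C\subset\CP^2$ be a smooth complex curve of even degree $d\geq6$. Then $\Mot(\CP^2,C\#T^2)$ is not finitely generated.
\end{thm}

Here the knot group is $\Z/d$. Theorem~\ref{thm:C} is the case $X=\CP^2$, $k=1$ of the next result.

\begin{thm}\label{thm:D}
Let $X$ be a simply-connected smooth complex projective surface and $L$ a line bundle on $X$. Suppose that $2L$ is very ample and generates $6$-jets at some point, and that $H^0(K_X+L)\neq0$. Let $C\in|2L|$ be smooth. Then, for every $k\geq1$, the space $\Sub(C\#kT^2)$ is not homotopy equivalent to a CW complex with finite $k$-skeleton. Moreover, $\Mot(X,C\#T^2)$ is not finitely generated.
\end{thm}

The hypotheses hold for all sufficiently high multiples of any ample line bundle.

\subsection{Related results}

\begin{rmk}[Mapping class groups]
Konno \cite{Ko} and Baraglia \cite{Ba} found the first simply-connected closed $4$-manifolds with infinitely generated mapping class group. Baraglia and Tomlin \cite{BT} extended this to $2\CP^2\#10\overline{\CP}^2$, which is the double cover of $S^4$ branched along $U$. Theorem~\ref{thm:B} shows that this infinite generation is already realized by moving a surface in the $4$-sphere.
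\end{rmk}

\begin{rmk}[Other exotic families]
Auckly and Ruberman \cite{AR} constructed infinitely generated groups of exotic families of embedded spheres. Their ambient manifolds are large connected sums, which themselves carry infinitely generated groups of exotic families of diffeomorphisms. For $S^4$, Kang, Park and Taniguchi \cite{KPT} recently detected an exotic diffeomorphism by a single $\Z/2$-valued invariant.
\end{rmk}

\begin{rmk}[Exotic surfaces]
Our building blocks are variants of the surfaces of Finashin, Kreck and Viro \cite{FKV} in $S^4$ and of Finashin \cite{Fi} in $\CP^2$. Baykur and Sunukjian \cite{BS} discovered that surfaces of this kind become isotopic after attaching one handle. We use variants for which the required facts can be verified directly.
\end{rmk}

\subsection{Scheme of the proof}

The guiding idea comes from \cite{Ko}. A compact family of $4$-manifolds has Seiberg--Witten solutions for only finitely many spin$^c$ structures. A finitely generated group can therefore involve only finitely many \emph{orbits} of spin$^c$ structures, and orbits can be told apart by divisibility.

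We apply this to the double branched cover, with deck transformation $\iota$. Motions lift to diffeomorphisms commuting with $\iota$, so they preserve
\begin{equation}\label{eq:label}
\ell(c)=\divi(c-\iota^*c).
\end{equation}
Here $\divi$ is the divisibility of an integral cohomology class, and $\divi(0)=0$. The argument of \cite{Ko} uses $\divi(c)$, which can be unbounded only if $c^2=0$. The function $\ell$ can be unbounded whatever the value of $c^2$. This is why Theorem~\ref{thm:D} has no restriction on characteristic numbers.

Our motions are half-turns of a trivial handle. Such a half-turn lifts to a reflection in an $S^2\times S^2$ summand, a diffeomorphism of the kind introduced by Ruberman \cite{Ru}. One fixed surface splits off a trivial handle in infinitely many ways, and the resulting reflections are detected by classes with unbounded $\ell$.

\subsection{Structure of the paper}
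Section~\ref{sec:construction} constructs the families of surfaces. Section~\ref{sec:invariants} sets up the invariants and the finiteness principle. Section~\ref{sec:computing} carries out the computations and proves the theorems. Section~\ref{sec:addenda} records the limits of the method.

\section{Construction of families of surfaces}\label{sec:construction}

Throughout, $X$ is closed, oriented and simply-connected, and $\Sigma$ is connected and null-homologous mod $2$. Thus $X$ has a unique double cover branched along $\Sigma$. A knot group that is cyclic is generated by a meridian. We put $H=S^2\times S^2$.

Fix a metric on $X$. The normal exponential map then gives the cover a smooth structure. Over a small open subset of $\Sub(\Sigma)$, the covers form a trivial family of manifolds with involution, canonical up to $\iota$. A family of surfaces equipped with a point in each complement thus determines a \emph{bundle of covers}. A homotopy of the family of surfaces can be accompanied by a homotopy of the points, so it does not change this bundle. A loop of surfaces determines a mapping class of the cover, up to composition with $\iota$.

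\subsection{Spinning a handle}

Let $R_\theta$ be the rotation of the first factor of $\R^4=\R^2\times\R^2$. In $\R^2\times\R\times0$, place a torus of revolution above the plane $\R^2\times0$, so that the vertical axis pierces it in four points and $R_\pi$ preserves it. Join it to the plane by a tube around the axis. The resulting surface $T^\circ$ is $R_\pi$-invariant, and we may assume that it is flat outside the ball of radius $1/2$. Then
\[
R_\theta(T^\circ),\qquad 0\leq\theta\leq\pi,
\]
is a loop of surfaces in the unit ball $B^4$ that is constant near $\partial B^4$. Inserting this loop into $k$ disjoint balls along $\Sigma$ gives a map
\[
\gamma_\Sigma:T^k\to\Sub(\Sigma\#kT^2).
\]

\begin{lem}\label{lem:spin}
Let $M$ be the cover branched along $\Sigma$. The bundle of covers of $\gamma_\Sigma$ is the multiple mapping torus of diffeomorphisms $\rho_1,\dots,\rho_k$ of $M\#kH$ with the following properties. The map $\rho_j$ is supported in the $j$-th punctured copy of $H$, it acts by $-1$ on $H_2$ of that copy, and $\rho_j^2$ is isotopic to the identity.
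\end{lem}

\begin{proof}
The cover of $(B^4,T^\circ)$ is a punctured $H$. The monodromy downstairs is $r(x)=R_{\pi\chi(x)}(x)$, where the cut-off function $\chi$ is $R_\theta$-invariant, equals $1$ on the ball of radius $1/2$, and vanishes near $\partial B^4$. Let $\rho$ be the lift of $r$ that is the identity near the boundary.

The torus has a meridian disk $D$ that meets the axis in a diameter, and $r$ acts on $D$ as the reflection in this diameter. The map $r$ fixes the plane $0\times\R^2$ pointwise, and this plane meets $T^\circ$ in only three points. So the center of $D$ is joined to $\partial B^4$ by a path of fixed points that misses $T^\circ$. It follows that $\rho$ fixes both preimages of the center, and hence reverses the orientation of the sphere lying over $D$.

This sphere has square zero, and it meets the sphere over a dual compressing disk once. An isometry of the hyperbolic lattice that negates a non-zero isotropic vector is $-1$. This proves the claim about $H_2$.

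Finally, $\rho^2$ is a Dehn twist along the connected sum sphere. It is undone by a circle action on $H$, namely the rotation of one factor.
\end{proof}

\subsection{Spun tangles}

A \emph{spun tangle} for $\Sigma$ is an embedded $\nu=S^1\times B^3\subset X$ that meets $\Sigma$ in $S^1\times\tau_0$, where $\tau_0$ is the trivial $2$-string tangle. We also require that the loops $S^1\times\{\mathrm{pt}\}$ missing $\Sigma$ lift to loops in the cover. The preimage of $\nu$ is then $S^1\times S^1\times D^2$, with
\[
\iota(x,y,z)=(x,-y,\bar z).
\]
Let $a,b,\mu$ denote the three circle factors of its boundary.

For odd $p$, replace $\tau_0$ by the rational tangle whose double cover is the solid torus with meridian $p\mu+2b$. We call this the \emph{$p$-replacement} in $\nu$. On the cover it is a logarithmic transformation of multiplicity $p$.

The slopes $\mu$ and $p\mu+2b$ have distance two. Up to signs and order, $SL_2(\Z)$ acts transitively on such pairs of slopes. So, after a diffeomorphism of $B^3$, the two tangles become the one-crossing tangles $\tau_+$ and $\tau_-$. A $p$-replacement is thus the product of $S^1$ with a crossing change. In particular, it preserves the abstract surface, and its orientation if it has one.

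The next lemma is due to Baykur and Sunukjian \cite{BS}. We include a proof in the form we need.

\begin{lem}\label{lem:tube}
Suppose that $\Sigma_+$ and $\Sigma_-$ differ by a $p$-replacement and that both have cyclic knot group. Then $\Sigma_+\#T^2$ is isotopic to $\Sigma_-\#T^2$.
\end{lem}

\begin{proof}
Let $\tau$ be a smoothing of the crossing. If the surfaces are oriented, take the oriented smoothing. The tangles $\tau_\pm$ are obtained from $\tau$ by band moves along the same arc, with opposite half-twists. Multiplying these bands by a short interval $I\subset S^1$ gives two $1$-handles attached to $S^1\times\tau$.

The two handles have the same core. Each is determined by a path of oriented $2$-planes in the rank $3$ normal bundle of the core, and the two paths have the same endpoints. Since $S^2$ is simply-connected, the handles are isotopic.

Now stretch $I$ until its complement is short. The two surfaces become $\Sigma_+$ and $\Sigma_-$, each with one $1$-handle attached.

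Since a meridian generates the knot group, the core of any $1$-handle on $\Sigma_\pm$ is homotopic to a trivial arc. In dimension $4$ it is then isotopic to one. If $\Sigma_\pm$ is oriented, our handle respects the orientation, so the result is $\Sigma_\pm\#T^2$ (cf.\ \cite{Bo}). If $\Sigma_\pm$ is non-orientable, sliding one foot around a one-sided loop switches the two local types of handle. So the result is again $\Sigma_\pm\#T^2$ (cf.\ \cite{Ka}).
\end{proof}

\subsection{Surfaces in the 4-sphere}\label{subsec:S4}

Let $E=\C/\Z[i]$, and consider the commuting involutions
\[
\sigma(u,\zeta)=(-u,\zeta^{-1}),\qquad \kappa(u,\zeta)=(\bar u,\bar\zeta)
\]
of $E\times\CP^1$. Let $M_0$ be the minimal resolution of $(E\times\CP^1)/\sigma$. It is a rational elliptic surface with a section, so $M_0\cong E(1)$. The map $\kappa$ induces an anti-holomorphic involution $\iota$ of $M_0$. Let $\Sigma_0\subset M_0/\iota$ be the image of the fixed set.

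\begin{lem}\label{lem:unknot}
The quotient $M_0/\iota$ is $S^4$, and $\Sigma_0$ is unknotted of genus $10$ and normal Euler number $\pm16$.
\end{lem}

\begin{proof}
The rational homology $H_2(M_0;\mathbb{Q})$ is spanned by the eight exceptional curves and the two fiber classes. Each of these is represented by an $\iota$-invariant curve. So $\iota$ carries every curve to a homologous curve, and it preserves every irreducible curve of negative square.

The surface $M_0$ is a ninefold blow-up of $\CP^2$. By the previous paragraph, the successive blow-downs are equivariant and their centers are real points. Thus $(M_0,\iota)$ is the equivariant connected sum of $\CP^2$ and nine copies of $\overline{\CP}^2$, each with complex conjugation. The quotient of $\CP^2$ by conjugation is $S^4$, branched along a standard projective plane \cite{Ma}. The lemma follows.
\end{proof}

In particular, $U=\Sigma_0\#T^2$ up to reflection of $S^4$.

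The image $F$ of $E\times\{0\}$ is a regular elliptic fiber. It has a neighborhood $E\times D^2$ on which $\iota$ conjugates both factors. The image of this neighborhood is a spun tangle $\nu=S^1\times B^3$ for $\Sigma_0$.

\begin{lem}\label{lem:group}
The group $\pi_1(S^4\setminus(\Sigma_0\cup\nu))$ is cyclic. The four meridians in $\partial B^3$ all represent one generator $m$, and $S^1\times\{\mathrm{pt}\}$ represents $m^{\pm2}$.
\end{lem}

\begin{proof}
Write $u=x+iy$ and $\zeta=e^{r+i\varphi}$. Then $\kappa$ negates $(y,\varphi)$, and $\sigma\kappa$ negates $(x,r)$. Remove the fixed sets of these two involutions from $E\times\C^*$ and divide by $\langle\sigma,\kappa\rangle$. The result is
\[
(\R^2\setminus\{2\text{ points}\})\times(S^2\setminus\{4\text{ points}\}),
\]
where the first factor comes from $(x,r)$ and the second from $(y,\varphi)$. Its fundamental group is generated by positively oriented meridians $v_1,v_2$ in the first factor and $m_1,\dots,m_4$ in the second.

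The space in the statement is homotopy equivalent to the union of this product with eight open disks of codimension two. These disks are the images of the non-real parts of the exceptional curves. In local coordinates $(x+iy,\,r+i\varphi)$ at a fixed point of $\sigma$, a meridian of the corresponding disk is the image of the path
\[
\epsilon e^{i\theta}(1,i),\qquad 0\leq\theta\leq\pi.
\]
Along this path both $(x,r)$ and $(y,\varphi)$ make a half-turn. So the disk imposes a relation $m_i=v_j^{\pm1}$.

All eight pairs $(i,j)$ occur. The sign is the same for all of them, because the eight local pictures differ by translations. Hence all the $m_i$ coincide, and $v_1=v_2=m^{\pm1}$. The loop $S^1\times\{\mathrm{pt}\}$ is $v_1v_2$.
\end{proof}

Two disjoint conjugation-invariant disks in $D^2$ give two disjoint spun tangles inside $\nu$. Let $\Sigma_1$ be obtained from $\Sigma_0$ by the $3$-replacement in the first. For $q\geq5$ prime to $6$, let $\Sigma_q$ be obtained from $\Sigma_1$ by the $q$-replacement in the second.

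The cover branched along $\Sigma_q$ is the Dolgachev surface $E(1)_{3,q}$. Here we use that logarithmic transformations of $E(1)$ are determined, up to diffeomorphism, by their multiplicities \cite[\S8.3]{GS}.

\begin{pro}\label{pro:S4}
The surfaces $\Sigma_1$ and $\Sigma_q$ have knot group $\Z/2$. Consequently, $\Sigma_q\#T^2$ is smoothly isotopic to $U$.
\end{pro}

\begin{proof}
Let $\tau\subset B^3$ be the new tangle, $N$ its double cover, and $\Gamma$ the knot group of the new surface. By Lemma~\ref{lem:group} and van Kampen's theorem, $\Gamma$ is a quotient of $\Z\times\pi_1(B^3\setminus\tau)$. The generator of the $\Z$ factor maps to $m^{\pm2}$, so $m^2$ is central in $\Gamma$.

The group $\Gamma/\langle m^2\rangle$ is a quotient of the orbifold group of $\tau$, which contains $\pi_1(N)$ with index two. The subgroup $\pi_1(\partial N)$ consists of even words in the four boundary meridians, so it maps trivially.

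Now $N$ is either a solid torus or a Seifert space over the disk with coprime multiplicities $3$ and $q$. In both cases $\pi_1(\partial N)$ normally generates $\pi_1(N)$. Hence $\Gamma/\langle m^2\rangle$ has order at most two, and $\Gamma$ is abelian. The surface is connected and non-orientable, so $\Gamma=\Z/2$.

The last assertion follows by applying Lemma~\ref{lem:tube} twice.
\end{proof}

By Proposition~\ref{pro:S4}, the loops $\gamma_{\Sigma_q}$ (with $k=1$) all lie in $\Sub(U)$. Define
\[
\alpha_q=[\gamma_{\Sigma_q}]-[\gamma_{\Sigma_0}]\in H_1(\Sub(U);\Z)=\Mot(S^4,U)_{\ab}.
\]

\begin{lem}\label{lem:top}
The class $\alpha_q$ vanishes in $\Mot^{\mathrm{top}}(S^4,U)_{\ab}$.
\end{lem}

\begin{proof}
Conway, Orson and Powell \cite[Theorem A]{COP} proved that a surface in $S^4$ with knot group $\Z/2$, non-orientable genus $h$ and normal Euler number $e$ is topologically isotopic to an unknotted surface if $|e|\neq2h$. For $\Sigma_q$ we have $h=10$. Its normal Euler number equals that of $\Sigma_0$, since the two covers have the same signature. So there is a homeomorphism $\psi$, isotopic to the identity, with $\psi(\Sigma_q)=\Sigma_0$.

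Place the handle in a ball away from $\nu$, where the two surfaces agree. By the disk theorem for non-orientable surfaces and the uniqueness of topological normal bundles \cite[\S9.3]{FQ}, we may assume that $\psi$ is the identity on this ball. Then $\psi$ carries $\gamma_{\Sigma_q}$ to $\gamma_{\Sigma_0}$. The two motions are therefore conjugate in $\Mot^{\mathrm{top}}(S^4,U)$.
\end{proof}

\subsection{Surfaces containing a grid}\label{subsec:grid}

Choose points $z_1,z_2,z_3$ in a disk $D_z$ and $w_1,w_2,w_3$ in a disk $D_w$. The \emph{grid} is the surface in $D_z\times D_w$ obtained from
\[
\bigcup_i\{z_i\}\times D_w\ \cup\ \bigcup_jD_z\times\{w_j\}
\]
by smoothing the nine double points inside small balls, compatibly with the complex orientations.

We identify spin$^c$ structures on a simply-connected $4$-manifold with characteristic classes $c$. We write $d(c)=(c^2-2\chi-3\sigma)/4$ for the formal dimension. A \emph{mod $2$ basic class} is a class with $d(c)=0$ and odd Seiberg--Witten invariant.

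\begin{assum}\label{assum}
The surface $C\subset X$ is connected and oriented, and its homology class is even. Moreover:
\begin{itemize}
\item[(i)] the knot group of $C$ is cyclic;
\item[(ii)] some embedded $D_z\times D_w\subset X$ meets $C$ in the grid;
\item[(iii)] the double branched cover $M$ has $b^+(M)\geq3$, and it has a mod $2$ basic class $K$ with $\iota^*K=K$.
\end{itemize}
\end{assum}

\begin{lem}\label{lem:examples}
The curves in Theorem~\ref{thm:D} satisfy Assumption~\ref{assum}.
\end{lem}

\begin{proof}
The knot group of a smooth ample curve in a simply-connected surface is abelian \cite{No}. It is therefore cyclic, which is (i).

The cover is K\"ahler with $p_g(M)\geq h^0(K_X+L)>0$. Its canonical class is $\iota$-invariant and has Seiberg--Witten invariant $\pm1$ \cite{Wi}. This is (iii).

For (ii), put $P=\prod_i(z-z_i)\prod_j(w-w_j)-\epsilon$ with $\epsilon$ small. The zero set of $P$ in the bidisk is isotopic to the grid. Choose local coordinates and a trivialization of $2L$ at the given point, together with a linear right inverse of the $6$-jet map. Let $s_\lambda$ be the resulting section with $6$-jet $\lambda^6P(z/\lambda,w/\lambda)$. Then
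\[
\lambda^{-6}s_\lambda(\lambda z,\lambda w)=P(z,w)+O(\lambda).
\]
So, for small $\lambda$, a generic section close to $s_\lambda$ defines a smooth curve containing a grid. All smooth members of $|2L|$ are isotopic.
\end{proof}

Let $C$ satisfy Assumption~\ref{assum}. Choose an arc $\beta\subset D_z$ from $z_1$ to $z_2$ that misses $z_3$. Choose a circle $\delta\subset D_w$ that encloses $w_1,w_2$ but not $w_3$. A neighborhood $\nu$ of the annulus $A=\beta\times\delta$ is a spun tangle. Indeed, $\{z\}\times\delta$ lifts to a loop because $\delta$ encloses two of the $w_j$. The preimage of $A$ in $M$ is a torus $T$ of square zero.

\begin{lem}\label{lem:grid}
The group $\pi_1(X\setminus(C\cup\nu))$ is cyclic, generated by a meridian of $C$. The complement of $T$ in $M$ is simply-connected, and $[T]$ has infinite order.
\end{lem}

\begin{proof}
For the first claim, it suffices by (i) to show that the meridian of $A$ is null-homotopic in $X\setminus(C\cup A)$. Choose lassos in $D_z$ around $z_1$ and $z_3$, such that the first crosses $\beta$ once and the second misses $\beta$. Let $m_1^-,m_3^-$ be their copies at a value of $w$ just inside $\delta$, and $m_1^+,m_3^+$ their copies just outside. Then $m_3^-=m_3^+$, and $m_1^-(m_1^+)^{-1}$ is a meridian of $A$.

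Smoothing a double point identifies the meridians of its two branches. The double points $(z_1,w_1)$ and $(z_3,w_1)$ therefore give $m_1^-=m_3^-$. Those at $(z_1,w_3)$ and $(z_3,w_3)$ give $m_1^+=m_3^+$. Hence $m_1^-=m_1^+$, as required.

The index two subgroup of this cyclic group is generated by the square of a meridian. That element dies in the branched cover, so $M\setminus T$ is simply-connected.

Finally, let $\delta'\subset D_z$ be a circle enclosing $z_2,z_3$ and crossing $\beta$ once. Let $\beta'\subset D_w$ be an arc from $w_2$ to $w_3$ crossing $\delta$ once. The annulus $\delta'\times\beta'$ meets $A$ in one interior point, and it lifts to a torus $T'$. The involution $\iota$ reverses the orientations of both $T$ and $T'$, so their two intersection points have the same sign. Thus $T\cdot T'=\pm2$.
\end{proof}

For odd $p$, let $C_p$ be the $p$-replacement of $C$ in $\nu$, and let $M_p$ be its cover. By Lemma~\ref{lem:grid}, $M_p$ is simply-connected.

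The group of a rational tangle is generated by loops on the boundary sphere. So $C_p$ has cyclic knot group, again by Lemma~\ref{lem:grid}. Lemma~\ref{lem:tube} now shows that all the families $\gamma_{C_p}$ lie in a single space:
\begin{equation}\label{eq:families}
\gamma_{C_p}:T^k\to\Sub(C\#kT^2).
\end{equation}

\section{Invariants from Seiberg--Witten theory}\label{sec:invariants}

\subsection{The a priori estimate}

Let $Z$ be a closed simply-connected $4$-manifold. Suppose that the Seiberg--Witten equations for a class $c$, a metric $g$ and a self-dual perturbation $\eta$ have a solution. Integrating the Weitzenb\"ock formula gives
\begin{equation}\label{eq:estimate}
\|c^+\|_g\leq A_0\bigl(\|s_g\|_{L^2}+\|\eta\|_{L^2}\bigr).
\end{equation}
Here $A_0$ is a universal constant, $s_g$ is the scalar curvature, and $c^+$ is the self-dual part of the harmonic representative of $c$.

The Hodge norm satisfies $\|c\|_g^2=2\|c^+\|_g^2-c^2$. So, once $d(c)$ is fixed and $\|\eta\|_{L^2}\leq1$, only finitely many classes satisfy \eqref{eq:estimate}. This finiteness is locally uniform in $g$.

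Let $\mathcal{E}\to T^k$ be an oriented bundle with fiber $Z$, and let $c$ be a monodromy-invariant class with $d(c)=-k$. If $b^+(Z)\geq k+2$, counting solutions for a generic family of metrics and perturbations defines an invariant $SW(\mathcal{E},c)\in\Z/2$; see \cite{BK}.

\subsection{Half-total homomorphisms}\label{subsec:Phi}

In this subsection, $Z=2\CP^2\#10\overline{\CP}^2$. We adapt the half-total invariants of \cite{KL,Ko} to $b^+=2$, using the zero chamber of \cite{BT}.

The classes with $d(c)=-1$ form the set $\mathcal{I}$ of characteristic classes of square zero. None of them is zero, since the intersection form is odd. For $c\in\mathcal{I}$ we have $\|c^+\|_g^2=\|c\|_g^2/2$. For each $g$, this is bounded away from zero independently of $c$.

Hence there is a continuous, diffeomorphism-invariant function $0<\epsilon(g)\leq1$ with the following property: if $\|\eta\|_{L^2}<\epsilon(g)$, then no $c\in\mathcal{I}$ has a reducible solution. Let $\Pi$ be the contractible space of such pairs $(g,\eta)$.

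Suppose that $h,h'\in\Pi$ both have empty moduli space for $c$. Let $\sw(h,h';c)\in\Z/2$ be the number of solutions along a generic path from $h$ to $h'$ in $\Pi$. It does not depend on the path. It is additive under concatenation and natural under diffeomorphisms. By charge conjugation, it is unchanged when $c$ and all perturbations are negated. If a diffeomorphism $f$ fixes $c$, then $\sw(h,fh;c)$ is the zero chamber invariant $SW^0(f,c)$ of \cite{BT}.

A \emph{system} $\bh$ is a collection of points $h_c=(g,\eta_c)\in\Pi$, indexed by $c\in\mathcal{I}$, such that:
\begin{itemize}
\item the metric $g$ is the same for all $c$;
\item $\eta_{-c}=-\eta_c$;
\item the moduli space for $c$ at $h_c$ is empty.
\end{itemize}
Systems exist because $d(c)<0$, and $\Diff^+(Z)$ acts on them. For $n\geq1$ put
\[
D_n(\bh,\bh')=\sum_{\substack{c\in\mathcal{I}/\pm\\ \divi(c)=n}}\sw(h_c,h'_c;c),
\qquad
\Phi_n(f)=D_n(\bh,f\bh).
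\]

\begin{lem}\label{lem:Phi}
The maps $\Phi_n$ do not depend on $\bh$, and together they define a homomorphism
\[
\Phi=(\Phi_n)_n:\pi_0\Diff^+(Z)\to\bigoplus_{n\geq1}\Z/2.
\]
\end{lem}

\begin{proof}
We may use one path of metrics for all $c$. By \eqref{eq:estimate}, only finitely many terms $\sw(h_c,h_c';c)$ are then non-zero, even when $n$ varies.

Diffeomorphisms preserve divisibility, so $D_n(f\bh,f\bh')=D_n(\bh,\bh')$. Together with additivity, this shows that $\Phi_n$ is a homomorphism independent of $\bh$.

If $f_t$ is an isotopy starting at the identity, all moduli spaces along $f_t\bh$ are empty. Hence $\Phi_n(f_1)=0$.
\end{proof}

\subsection{Finiteness}

Call $\Sub(\Sigma)$ \emph{$k$-finite} if it has a compact subset into which every map from a finite complex of dimension at most $k$ can be homotoped. A space homotopy equivalent to a CW complex with finite $k$-skeleton is $k$-finite. If $\Mot(X,\Sigma)$ is finitely generated, then $\Sub(\Sigma)$ is $1$-finite.

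\begin{pro}\label{pro:finite}
Suppose that $\Sub(\Sigma)$ is $k$-finite, and that the cover $Z$ is simply-connected with $b^+(Z)\geq k+2$. Then there is a constant $L_0$ with the following property. If $\mathcal{E}$ is a bundle of covers for a map $T^k\to\Sub(\Sigma)$ and $SW(\mathcal{E},c)\neq0$, then $\ell(c)\leq L_0$.
\end{pro}

\begin{proof}
Let $\mathcal{K}\subset\Sub(\Sigma)$ be a compact set as in the definition. Using a partition of unity, choose an $\iota$-invariant metric on the cover of each surface in $\mathcal{K}$, depending continuously on the surface. This makes sense because the local families of covers are canonical up to $\iota$.

For each of these metrics $g$, consider the finitely many classes with
\[
d(c)=-k\quad\text{and}\quad\|c^+\|_g\leq A_0(\|s_g\|_{L^2}+2).
\]
The maximum of $\ell$ over these classes is a locally bounded function on $\mathcal{K}$, since $\ell$ is preserved by equivariant diffeomorphisms. Let $L_0$ be a bound for this function.

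Now homotope the given map into $\mathcal{K}$. This equips $\mathcal{E}$ with a continuous family of the chosen metrics. Approximate it by a smooth family, and take a generic perturbation of $L^2$-norm at most $1$. Since $SW(\mathcal{E},c)\neq0$, some fiber carries a solution. If the approximation is close enough, \eqref{eq:estimate} places $c$ among the classes considered above for that fiber. Thus $\ell(c)\leq L_0$.
\end{proof}

\section{Computing the invariants}\label{sec:computing}

\subsection{Gluing results}

Let $\mathcal{E}\to T^k$ be a bundle with fiber $M\#kH$ as in Lemma~\ref{lem:spin}, with $M$ simply-connected. It is the fiberwise connected sum of the trivial $M$-bundle and a $kH$-bundle. The bundle $H^+$ of the latter is a sum of M\"obius line bundles, one from each factor of $T^k$. So $w_k(H^+)\neq0$, and the following known formulas apply.

\begin{thm}\label{thm:glue}
Let $x\in H^2(M;\Z)$ be characteristic with $d(x)=0$.
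\begin{itemize}
\item[(a)] \cite[Theorem 1.1]{BK} If $b^+(M)\geq2$, then $SW(\mathcal{E},(x,0))\equiv SW(M,x)\pmod2$.
\item[(b)] \cite[\S2.3]{BT} If $b^+(M)=1$, $k=1$, $x\neq0$ and $x^2\geq0$, then
\[
SW^0(\rho_1,(x,0))\equiv SW^0(M,x)\pmod2,
\]
where $SW^0$ denotes the invariant in the zero chamber.
\end{itemize}
\end{thm}

We also need Taubes' product formula. Identify $H^2$ with $H_2$ on a closed manifold $M'$, and write $\mathcal{SW}_{M'}=\sum_cSW(M',c)e^c$.

\begin{thm}[{\cite[Theorem 1.1]{Ta}; see also \cite[Lecture 2]{FS6}}]\label{thm:Taubes}
Let $W$ be a compact simply-connected $4$-manifold with boundary $T^3$ and $b^+(W)\geq2$. There is a finite sum $\mathcal{SW}_W\in\Z[H_2(W)]$ with the following property. If $M'=W\cup(T^2\times D^2)$ is any filling whose core torus $t$ has infinite order in homology, then
\[
j_*\mathcal{SW}_W=\pm(e^{-t}-e^{t})\,\mathcal{SW}_{M'},
\]
where $j:W\to M'$ is the inclusion.
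\end{thm}

\subsection{The 4-sphere}

The cancellation in the next proof follows \cite{KL,Ko,Ba}.

\begin{lem}\label{lem:evaluate}
Let $Z=M\#H$, where $M$ is $E(1)$ or $E(1)_{3,q}$. Let $\rho$ be as in Lemma~\ref{lem:spin}. Then
\[
\Phi_n(\rho)=\sum_{\pm x}SW^0(M,x)\pmod2,
\]
where $x$ runs over the characteristic classes of $M$ with $x^2=0$ and $\divi(x)=n$, taken up to sign.
\end{lem}

\begin{proof}
Write $c=(x,y)\in H^2(M)\oplus H^2(H)$, so that $\rho c=(x,-y)$. The form of $M$ is odd, so $x\neq0$. Hence $\rho$ fixes the pair $\pm c$ exactly when $y=0$. In that case the corresponding term of $\Phi_n(\rho)$ is $SW^0(\rho,c)$, which Theorem~\ref{thm:glue}(b) computes.

The remaining terms come in pairs $\pm c$, $\pm\rho c$. By naturality and additivity, such a pair contributes
\begin{align*}
\sw(h_c,\rho h_{\rho c};c)+\sw(h_{\rho c},\rho h_c;\rho c)
&=\sw(h_c,\rho h_{\rho c};c)+\sw(\rho h_{\rho c},\rho^2h_c;c)\\
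&=\sw(h_c,\rho^2h_c;c).
\end{align*}
This vanishes because $\rho^2$ is isotopic to the identity.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The cover branched along $U$ is $Z=E(1)\#H\cong2\CP^2\#10\overline{\CP}^2$. A motion of $U$ determines a mapping class of $Z$ up to the deck transformation $\iota$. By Lemma~\ref{lem:Phi}, there is $n_0$ such that $\Phi_n(\iota)=0$ for all $n\geq n_0$. So we obtain a homomorphism
\[
\Psi=(\Phi_n)_{n\geq n_0}:\Mot(S^4,U)_{\ab}\to\bigoplus_{n\geq n_0}\Z/2.
\]

The zero chamber invariants of $E(1)$ vanish, since it has a metric of positive scalar curvature. For $E(1)_{3,q}$, let $f$ be the primitive class of which the fiber is $3qf$. The canonical class is $(2q-3)f$. Among classes of square zero, $SW^0$ is supported on the classes $jf$ with $|j|\leq2q-3$, and it equals $\pm1$ on $\pm(2q-3)f$; see \cite{FS97,FS6}.

The $\Phi_n$ are natural under diffeomorphisms, so they can be evaluated on $\gamma_{\Sigma_q}$ using the description $Z\cong E(1)_{3,q}\#H$. For $2q-3\geq n_0$, Lemmas~\ref{lem:spin} and~\ref{lem:evaluate} give
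\[
\Phi_{2q-3}(\alpha_q)=1,\qquad\Phi_n(\alpha_q)=0\quad\text{for }n>2q-3.
\]
Thus the vectors $\Psi(\alpha_q)$ span an infinite-dimensional subspace. Compose $\Psi$ with a linear projection onto this subspace. By Lemma~\ref{lem:top}, the composite has the property claimed in Theorem~\ref{thm:B}. Theorem~\ref{thm:A} follows.
\end{proof}

\subsection{Basic classes after a replacement}

We return to the setting of Section~\ref{subsec:grid}.

\begin{pro}\label{pro:spread}
For all large odd $p$, the manifold $M_p$ has a mod $2$ basic class $c_p$, and these can be chosen so that $\ell(c_p)\to\infty$ as $p\to\infty$.
\end{pro}

\begin{proof}
Let $W$ be the exterior of $T$ in $M$. It is simply-connected, and $b^+(W)=b^+(M)-1\geq2$. Since $H^1(W)=0$, the group $\Lambda=H_2(\partial W)$ injects into $H_2(W)$. It has the basis
\[
T=a\times b,\qquad R_a=a\times\mu,\qquad R_b=b\times\mu.
\]
For any filling, the kernel of $j_*$ consists of the boundary tori that contain the filling curve. In $M$, the classes $R_a$ and $R_b$ vanish. In $M_p$, the image of $\Lambda$ is infinite cyclic, generated by the core torus $t$, and
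\[
T=pt,\qquad R_a=-2t,\qquad R_b=0.
\]
Also $\iota_*T=-T$, so $\iota_*t=-t$.

Since $K$ is invariant and $T$ is anti-invariant, $K\cdot T=0$. So $K$ is the image of some $x_0\in H_2(W)$. Let $n_{ijl}$ be the coefficient of $x_0+iT+jR_a+lR_b$ in $\mathcal{SW}_W$. Choose $J$ such that $n_{ijl}=0$ whenever $|j|>J$. These data do not depend on $p$.

Put $P_i=SW(M,K+iT)$, and let $r$ be the largest index for which $P_r$ is odd. Apply Theorem~\ref{thm:Taubes} to $M$. The coefficient of $K+iT$ gives $\sum_{j,l}n_{ijl}\equiv P_{i+1}+P_{i-1}\pmod2$. Summing over $i\leq r$, we obtain
\begin{equation}\label{eq:odd}
\sum_{i\leq r}\sum_{j,l}n_{ijl}\equiv P_r+P_{r+1}\equiv1\pmod2.
\end{equation}

Now put $S_s=SW(M_p,j_*x_0+st)$. The same argument for $M_p$ gives
\[
S_s+S_{s+1}\equiv\sum_{pi-2j\leq s}n_{ijl}\pmod2.
\]
Suppose that $pr+2J\leq s<p(r+1)-2J$. For the non-zero terms, the condition $pi-2j\leq s$ is then equivalent to $i\leq r$. By \eqref{eq:odd}, one of $S_s$ and $S_{s+1}$ is odd.

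Taking $s$ at the two ends of this range, we find classes $c'$ and $c''=c'+\Delta t$ with odd invariants, where $\Delta\geq p-4J-2$. Both have square $K^2$, so both have formal dimension zero.

The class $x_0-\iota_*x_0$ maps to zero in $H_2(M)$, so it lies in $\Lambda$. Hence, for some integer $m$,
\[
c'-\iota_*c'=mt,\qquad c''-\iota_*c''=(m+2\Delta)t.
\]
One of $|m|$ and $|m+2\Delta|$ is at least $\Delta$. So one of $c',c''$ has $\ell\geq p-4J-2$.
\end{proof}

\subsection{Completion of the proof}

By Lemma~\ref{lem:examples}, Theorems~\ref{thm:C} and~\ref{thm:D} are special cases of the following.

\begin{thm}\label{thm:general}
If $C$ satisfies Assumption~\ref{assum}, then $\Sub(C\#kT^2)$ is not $k$-finite for any $k\geq1$.
\end{thm}

\begin{proof}
Let $\mathcal{E}_p$ be the bundle of covers of the family \eqref{eq:families}. Its fiber is $M_p\#kH$, which has $b^+\geq k+3$. For $c_p$ as in Proposition~\ref{pro:spread}, Lemma~\ref{lem:spin} and Theorem~\ref{thm:glue}(a) give
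\[
SW(\mathcal{E}_p,(c_p,0))\neq0.
\]
The deck transformation respects the connected sum decomposition, so $\ell((c_p,0))=\ell(c_p)$. This is unbounded in $p$. By Proposition~\ref{pro:finite}, the space cannot be $k$-finite.
\end{proof}

\section{Addenda}\label{sec:addenda}

\subsection{Scope of the method}

Our argument needs a double branched cover, and it needs a trivial handle to spin. It says nothing about curves of odd degree, or about a complex curve with no handle attached. We have proved topological triviality only for the motions in $S^4$. For the surfaces in Theorem~\ref{thm:D}, we make no claim about the abelianization of the motion group or about individual homology groups.

\subsection{Questions}

The monodromy of algebraic families gives a finitely generated subgroup of the motion group of a plane curve. It would be interesting to know whether the handle in Theorem~\ref{thm:C} is needed.

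\begin{ques}
Is $\Mot(\CP^2,C)$ finitely generated for a smooth complex curve $C$?
\end{ques}

The genus in Theorem~\ref{thm:A} is dictated by the rational elliptic surface.

\begin{ques}
Which unknotted non-orientable surfaces in $S^4$ have finitely generated motion group? In particular, does the standard projective plane?
\end{ques}

\end{document}
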